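\documentclass[11pt,reqno,a4paper]{amsbook}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{section}{chapter}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{noname}[thm]{}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DA}{\mathrm{DA}_{\text{\'et}}}
\newcommand{\SH}{\mathbf{SH}}
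\newcommand{\cons}{\mathrm{cons}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{Universal local acyclicity of motives is detected by traits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Preis proved that Ayoub's nearby cycles functor detects universal local acyclicity of constructible \'etale motives over an excellent strictly henselian trait, for noetherian coefficient rings flat over $\Z$. We extend this to every noetherian base of finite dimension and every coefficient ring: it suffices that the vanishing cycles are zero at the discrete valuations of the function fields of the base. We deduce this from a criterion which does not need \'etale descent: a constructible object is universally locally acyclic if and only if it satisfies purity along every trait. This criterion applies for example to motivic spectra on schemes over a field, with the exponential characteristic inverted.

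\tableofcontents

\chapter*{Introduction}

\section*{Overview}

Let $f:X\to S$ be a morphism of finite type, $\Lambda$ a ring and $M$ a constructible object of the category $\DA(X,\Lambda)$ of \'etale motives. Following Lu--Zheng \cite{LZ}, one calls $M$ \emph{universally locally acyclic} (ULA) over $S$ if $(X,M)$ is dualizable in the bicategory of cohomological correspondences over $S$. For $X=S$ this means that $M$ is dualizable.

Suppose that $S$ is a strictly henselian trait, and write $i$ and $j$ for the inclusions of the special and generic fibers. Ayoub's nearby cycles functor \cite{Ayo14} comes with a map
\[
\alpha_M:i^*M\longrightarrow\Psi_f(j^*M).
\]
Preis \cite[Theorem B]{Pre} showed that $M$ is ULA exactly when $\alpha_M$ is an equivalence, provided that $S$ is excellent and $\Lambda$ is noetherian and flat over $\Z$. By localization this covers excellent regular bases of dimension one. Our first result allows bases of any finite dimension, which may be singular and need not be excellent, and arbitrary coefficients.

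\begin{ThmA}[\ref{thm:A}]
Let $S$ be a noetherian scheme of finite dimension, $f:X\to S$ of finite type, $\Lambda$ any ring and $M$ in $\DA^{\cons}(X,\Lambda)$. The following are equivalent:
\begin{enumerate}
\item $M$ is ULA over $S$.
\item $\alpha_{M_T}$ is an equivalence for every strictly henselian trait $T\to S$.
\item $\alpha_{M_T}$ is an equivalence for $T=\Spec O^{\mathrm{sh}}$, where $O$ runs through the discrete valuation rings, centered on $S$, of the function fields of the irreducible components of $S$.
\end{enumerate}
If $S$ is quasi-excellent, it suffices in (3) to use the one-dimensional local rings of normal modifications of these components.
\end{ThmA}

When $S$ is a strictly henselian trait, (3) involves only $T=S$, so Theorem A contains the theorem of Preis. As an application, for complex varieties universal local acyclicity and dualizability of motives can be tested on smooth curves (Corollary \ref{cor:curves}).

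Without \'etale descent the nearby cycles criterion fails already over $\mathbb{C}[[t]]$ (Example \ref{ex:Nis}). We replace it by purity. Say that $M$ is \emph{pure along} a trait $T\to S$ if
\[
i^*M_T\otimes i^*j_*\one\longrightarrow i^*j_*j^*M_T
\]
is an equivalence. Equivalently, $i^*M_T(-1)[-2]\to i^!M_T$ is an equivalence.

\begin{ThmB}[\ref{thm:B}]
Let $\D$ be an admissible motivic $\infty$-category, $S$ a noetherian scheme of finite dimension, $f:X\to S$ of finite type and $M$ in $\D^{\cons}(X)$. Then $M$ is ULA over $S$ if and only if it is pure along every trait $T\to S$. If $S$ is quasi-excellent, traits essentially of finite type over $S$ suffice.
\end{ThmB}

Admissibility is defined in \ref{def:adm}. It holds for $\SH_\Q$ on all schemes. On schemes over a perfect field $k$ of exponential characteristic $p$, it holds for $\SH[1/p]$ and for modules over any commutative algebra in $\SH(k)[1/p]$, such as Voevodsky motives with $\Z[1/p]$-coefficients. We do not prove Theorem B for $\SH$ without inverting $p$. That statement would imply that all smooth $k$-varieties are dualizable in $\SH(k)$ (Remark \ref{rem:limits}).

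For \'etale sheaves, Hansen--Scholze \cite{HS} test universal local acyclicity on absolutely integrally closed valuation rings of rank one, and Orgogozo \cite{Org} controls nearby cycles over a general base after a modification. These results see only the realizations of a motive, and realization is not known to be conservative. For motives, Jin--Yang \cite{JY} compare local acyclicity with transversality conditions whose test schemes have arbitrary dimension. To our knowledge the theorem of Preis is the strongest earlier test by traits.

The main difficulty is to pass from discrete valuations to arbitrary ones. After an extension of degree prime to $\ell$, a valuation ring is a union of regular local rings, by Gabber's uniformization theorem. Over a large enough one, the generic part of $M$ is built from log smooth families, by a theorem of Temkin. We then blow up the closed point. Along the exceptional divisor $M$ is constant, and a toric computation shows that the obstruction to acyclicity vanishes on the whole divisor once it vanishes at its generic point. The local ring of that point is a discrete valuation ring.

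The use of valuation rings follows \cite{HS}, and altering the base to simplify a family follows \cite{Org}. The toric computation is modelled on Ayoub's analysis of semistable schemes \cite[\S3.3]{Ayo07}.

\section*{Leitfaden}
Chapter 1 reduces universal local acyclicity to a vanishing statement over valuation rings (Proposition \ref{prop:val}). Chapter 2 contains the geometric input (Propositions \ref{prop:tame} and \ref{prop:gen}). In Chapter 3 we prove Theorem B, deduce Theorem A and discuss the hypotheses.

\section*{Notations and conventions}
Rings are commutative. All schemes are quasi-compact, quasi-separated and \textbf{of finite Krull dimension}; in particular valuation rings have finite rank. A trait is the spectrum of a discrete valuation ring (DVR), and snc means strict normal crossings. A local ring is \emph{essentially of finite type} over $S$ if it is a local ring of an $S$-scheme of finite type. A field with this property is \emph{finitely generated} over $S$.

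Base change is denoted by a subscript, and base changes of a morphism keep its name. We omit inverse images in tensor products. A set of objects \emph{generates} a presentable category if it does so under colimits and shifts.

\chapter{Universal local acyclicity and valuation rings}

We fix a class of coefficient systems and recall the description of universal local acyclicity by K\"unneth maps. We then show that it suffices to consider one such map for each valuation ring.

\section{Admissible motivic $\infty$-categories}

\begin{definition}\label{def:adm}
A motivic $\infty$-category $\D$ over some base scheme \cite[1.1.1]{Pre} is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Each $\D(X)$ is compactly generated, and its compact objects are the constructible ones. The functor $\D^{\cons}$ sends cofiltered limits with affine transition maps to colimits.
\item[(A2)] If $X$ is an $\F_p$-scheme, then $p$ is invertible in $\D(X)$.
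\item[(A3)] Let $i:Z\to Y$ be a closed immersion of codimension $c$ of regular noetherian schemes. Then $i^!\one$ is Zariski locally $\one(-c)[-2c]$. It commutes with base change along each morphism $Y'\to Y$ of regular noetherian schemes for which $Z\times_YY'$ is regular of codimension $c$.
\item[(A4)] $\D$ sends Milnor squares to cartesian squares.
\end{enumerate}
\end{definition}

Axiom (A3) follows from absolute purity, because purity isomorphisms are compatible with transversal base change.

\begin{noname}\label{no:morph}
A morphism of motivic $\infty$-categories commutes with $f^*$, $\otimes$ and $f_!$. Hence it induces a symmetric monoidal functor on cohomological correspondences and preserves ULA objects. This applies to the canonical morphism $\SH\to\D$.
\end{noname}

\begin{example}
Let $k$ be a perfect field of exponential characteristic $p$ and $A$ a commutative algebra in $\SH(k)[1/p]$. Then $A$-modules form an admissible category over $k$. Here (A1) is standard, (A3) follows from \cite[Theorem C.1]{DFJK}, and (A4) is the main theorem of \cite{EHIK}. Likewise $\SH_\Q$ is admissible over $\Z$, by the absolute purity theorem of \cite{DFJK}.

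In mixed characteristic, $\SH$ with the residue characteristics inverted satisfies (A1), (A2) and (A4). Axiom (A3) then follows from absolute purity for the sphere, a result attributed to Jin in \cite[\S2.2]{Laz}. We do not use it.
\end{example}

\begin{example}\label{ex:etale}
For a ring $\Lambda$ put $\D_\Lambda(X)=\operatorname{Ind}(\DA^{\cons}(X,\Lambda))$. The axioms of a motivic $\infty$-category can be expressed through $f^*$, $f_\#$, $\otimes$ and $i_*$ for closed immersions $i$. These functors preserve constructibility, so the axioms pass from $\DA$ to $\D_\Lambda$.

This category is admissible. Continuity and Milnor excision for $\DA^{\cons}$ are proved for all $\Lambda$ in \cite{RT}, and excision passes to ind-objects by \cite[Lemma 2.1]{EHIK}. Axiom (A2) follows from \cite[1.2.12]{Pre}. Axiom (A3) follows from \cite[5.6.2]{CD16}: the object $i^!\one$ of $\DA$ is constructible, so it is also $i^!\one$ in $\D_\Lambda$.

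The morphism $\D_\Lambda\to\DA(-,\Lambda)$ preserves ULA objects. It is an equivalence on schemes of finite type, and on finitely generated fields, over a strictly local noetherian scheme \cite[1.1.5, 5.2.4]{CD16}. Over a quasi-excellent base the six functors preserve constructibility \cite[1.2.18]{Pre}. There they agree in both categories on constructible objects, and so do the two notions of ULA \cite[3.2.7]{Pre}.
\end{example}

\begin{noname}\label{no:cont}
From now on $\D$ is admissible. We use the following standard consequences of (A1), cf.\ \cite[\S4.3]{CD19}. Every $h_*$ preserves colimits. If $h:W\to Y$ is a cofiltered limit of morphisms $h_\beta:W_\beta\to Y_\beta$ with affine transition maps, and $N$ comes from a compatible system $N_\beta$, then
\[
h_*N\simeq\colim_\beta\,(h_{\beta*}N_\beta)_Y.
\]
One sees this by mapping constructible objects into both sides. We refer to this formula and to (A1) as \emph{continuity}. It extends smooth base change to limits of smooth morphisms. It also extends proper base change and the projection formula to integral morphisms.

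Let $Y$ be noetherian. Pullback to the points $\gamma_y:y\to Y$ is conservative. Filtering by codimension of support exhibits each $N$ in $\D(Y)$ as a finite extension of sums of the objects $\gamma_{y*}\gamma_y^!N$, where $\gamma_y^!$ is computed on $\Spec\OO_{Y,y}$.
\end{noname}

\section{K\"unneth maps}

\begin{noname}\label{no:kappa}
Fix a noetherian scheme $S$, a morphism $f:X\to S$ of finite type and $M$ in $\D(X)$. For a morphism $h:W\to Y$ of $S$-schemes and $N$ in $\D(W)$ there is a canonical map
\[
\kappa(h,N):M_Y\otimes h_*N\longrightarrow h_*(M_W\otimes N)
\]
in $\D(X_Y)$. It commutes with colimits in $N$, it is an equivalence if $h$ is proper or integral, and
\begin{equation}\label{eq:comp}
\kappa(hh',N)=h_*\kappa(h',N)\circ\kappa(h,h'_*N).
\end{equation}
We call $M$ \emph{acyclic} over $S$ if $\kappa(h,N)$ is an equivalence whenever $W$ and $Y$ are of finite type over $S$. By continuity one may then also take local schemes of such $W$ and $Y$.

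A constructible object is ULA if and only if it is acyclic \cite[3.2.13]{Pre}, and being ULA is stable under arbitrary base change \cite[3.2.9]{Pre}. Acyclic objects form a thick subcategory stable under twists. By smooth and proper base change they are stable under smooth inverse images and proper direct images in $X$. Acyclicity can be tested after any such functor which is conservative. It can also be tested over the local rings of $S$.
\end{noname}

\begin{lem}\label{lem:points}
Suppose that $\kappa(\gamma,N)$ is an equivalence for all $N$ and all $\gamma:\Spec K\to Y$, with $K$ finitely generated and $Y$ of finite type over $S$. Then $M$ is acyclic.
\end{lem}
\begin{proof}
Let $h:W\to Y$ be a morphism of $S$-schemes of finite type. By \eqref{eq:comp}, $\kappa(h,\gamma_{w*}N)$ is an equivalence for each $w\in W$. The objects $\gamma_{w*}N$ generate $\D(W)$ by \ref{no:cont}.
\end{proof}

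\begin{lem}\label{lem:fields}
Let $K$ be a field. For an extension $L/K$ write $\gamma_{L}:\Spec L\to\Spec K$.
\begin{enumerate}
\item Every constructible object on a $K$-scheme of finite type is ULA over $K$.
\item The objects $\gamma_{L*}\one(n)$, for $L/K$ finitely generated and $n\in\Z$, generate $\D(K)$.
\item Pullback along a universal homeomorphism $\pi$ of $\F_p$-schemes is an equivalence.
\item Suppose that $\D$ is $\ell$-local and that $-1$ is a sum of squares in $K$. If $[L:K]$ is finite and prime to $\ell$, then $\one\to\gamma_{L*}\one$ has a retraction.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\SH$ with the exponential characteristic inverted, this is the K\"unneth formula \cite[2.1.14]{JY}. By (A2) the generators of $\D^{\cons}$ come from that category. Now use \ref{no:morph} and \ref{no:kappa}.

(2) By (1) the compact objects of $\D(K)$ are dualizable. So the duals $q_*\one(n)$ of the standard generators also generate, where $q:Z\to\Spec K$ is smooth. Apply the filtration of \ref{no:cont} to $\one_Z$ and use (A3).

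(3) This holds in $\SH[1/p]$ by \cite[2.1.1]{EK}. Hence $\one\simeq\pi_*\one$ in $\D$, and $\pi^*$ is fully faithful by the projection formula. By base change $\pi_*$ is fully faithful too, since the diagonal of $\pi$ is a nil-immersion.

(4) By (3) we may assume that $L/K$ is separable. The composite $\one\to\gamma_{L*}\one\to\one$ with the trace is the image of the trace form in $GW(K)$ \cite[\S5]{Hoy}. Under our hypothesis the elements of rank zero in $GW(K)$ are nilpotent. So the trace form is a unit in $GW(K)_{(\ell)}$.
\end{proof}

\begin{noname}\label{no:Q}
Let $V$ be a valuation ring over $S$, with generic point $\gamma_V:\Spec K\to\Spec V$ and closed point $i:\Spec k\to\Spec V$. Write $\chi_V=i^*\gamma_{V*}$. For $N$ in $\D(K)$ put
\[
Q_V(N)=i^*\operatorname{cofib}\kappa(\gamma_V,N)\in\D(X_k).
\]
Thus $M$ is pure along a DVR $R$ if and only if $Q_R(\one)=0$. Applying (A3) to the graph $\Spec R\to\A^1_R$ of a uniformizer gives
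\begin{equation}\label{eq:chi}
\chi_R(\one)\simeq\one\oplus\one(-1)[-1].
\end{equation}
\end{noname}

\begin{lem}\label{lem:generic}
Let $S$ be regular and irreducible. If $M$ is acyclic over $S$ and vanishes on the generic fiber, then $M=0$.
\end{lem}
\begin{proof}
Let $R$ be a DVR essentially of finite type over $S$. If $M_R$ vanishes on the generic fiber, then $i^*M_R\otimes\chi_R(\one)=0$, so $i^*M_R=0$ by \eqref{eq:chi}. A regular system of parameters at $s\in S$ gives a chain of such traits from the generic point to $s$. Hence all fibers of $M$ vanish.
\end{proof}

\section{A valuative criterion}

In this section $M$ is constructible. A finitely generated field $L$ over $S$ is called \emph{good} if $Q_V(\one)=0$ for every valuation ring $V$ over $S$ with fraction field $L$.

\begin{prop}\label{prop:val}
Suppose that for every finitely generated field $K$ over $S$, the category $\D(K)$ is generated by objects $\gamma_{L*}\one(n)$ with $L$ good. Then $M$ is ULA. In particular $M$ is ULA if all finitely generated fields over $S$ are good.
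\end{prop}
\begin{proof}
Let $L$ be good and $\gamma:\Spec L\to Y$ a morphism to an $S$-scheme of finite type. We first show that $\kappa(\gamma,\one)$ is an equivalence. We may assume that $Y$ is affine. Let $\mathfrak Z$ be the space of valuation rings of $L$ over $Y$. It is the limit of the \emph{models}, that is, of the integral projective $Y$-schemes with function field $L$. It is spectral, and has finite Krull dimension by Abhyankar's inequality.

Fix a compact object $G$ of $\D(X_Y)$. For a nonempty open subset $U$ of a model, consider the mapping spectrum
\[
\mathcal F(U)=\operatorname{map}\bigl(G_U,\operatorname{cofib}\kappa(\Spec L\to U,\one)\bigr),
\]
and put $\mathcal F(\emptyset)=0$. This satisfies Mayer--Vietoris. By \eqref{eq:comp} it does not change when $U$ is replaced by its preimage in a finer model. So it defines a sheaf of spectra on $\mathfrak Z$.

By continuity its stalk at $V$ is $\operatorname{map}(G_V,\operatorname{cofib}\kappa(\gamma_V,\one))$. The restrictions of this cofiber to the finitely many fibers of $X_V$ are the objects $Q_{V_{\mathfrak p}}(\one)=0$. Hence all stalks vanish. Sheaves on a spectral space of finite Krull dimension are hypercomplete \cite[Theorem 3.12]{CM}, so $\mathcal F=0$. Its global sections are $\operatorname{map}(G,\operatorname{cofib}\kappa(\gamma,\one))$, which proves the claim.

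Now let $\gamma:\Spec K\to Y$ be as in Lemma \ref{lem:points} and let $L/K$ be good. We have just seen that $\kappa(\gamma\gamma_L,\one)$ is an equivalence, and $\kappa(\gamma_L,\one)$ is one by Lemma \ref{lem:fields}(1). By \eqref{eq:comp} so is $\kappa(\gamma,\gamma_{L*}\one)$. The hypothesis gives the same for all $\kappa(\gamma,N)$, and Lemma \ref{lem:points} applies. The last assertion follows from Lemma \ref{lem:fields}(2).
\end{proof}

\begin{lem}\label{lem:compose}
Let $V$ be a valuation ring over $S$ and $\mathfrak p\subset V$ a prime. If $Q_{V_{\mathfrak p}}(N)=0$, then $Q_V(N)\simeq Q_{V/\mathfrak p}(\chi_{V_{\mathfrak p}}N)$.
\end{lem}
\begin{proof}
Write $u:\Spec V_{\mathfrak p}\to\Spec V$ and $v=\gamma_{V/\mathfrak p}$. Axiom (A4) for $V=V_{\mathfrak p}\times_{k(\mathfrak p)}V/\mathfrak p$ amounts to the base change formula
\[
(u_*F)_{V/\mathfrak p}\simeq v_*(F_{k(\mathfrak p)}),
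\]
see \cite[\S3]{EHIK}. The formula holds on $\A^n_V$ because Milnor squares are stable under flat base change. It therefore holds on $X_V$, which is locally closed in affine spaces. By \eqref{eq:comp},
\[
\kappa(\gamma_V,N)=u_*\kappa(\gamma_{V_{\mathfrak p}},N)\circ\kappa(u,\gamma_{V_{\mathfrak p}*}N).
\]
Over $V/\mathfrak p$ the left factor has cofiber $v_*Q_{V_{\mathfrak p}}(N)=0$, and the right factor becomes $\kappa(v,\chi_{V_{\mathfrak p}}N)$.
\end{proof}

\begin{lem}\label{lem:complete}
Let $V$ be a valuation ring of rank one with fraction field $K$ and completion $\widehat V$. Let $Y$ be a $V$-scheme of finite presentation. For $N$ in $\D(Y_K)$ the map $\chi_V(N)\to\chi_{\widehat V}(N_{\widehat K})$ is an equivalence.
\end{lem}
\begin{proof}
We prove this for every extension $V\subset V'$ of rank one valuation rings such that $K$ is dense in the fraction field $K'$ of $V'$. By Lemma \ref{lem:fields}(3) we may pass to perfections, so we may assume that $K'/K$ is separable. By continuity and transitivity it remains to treat two cases.

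If $K'/K$ is finite separable, then $V$ and $V'$ have the same henselization, and $\chi$ is unchanged by henselization.

If $K'=K(x)$ with $x\in V'$ transcendental, we use N\'eron's dilatations. Choose $a_n,b_n\in V$ such that $|x-a_n|=|b_n|$ decreases to zero, and put $x_n=(x-a_n)/b_n$. Then $V[x_n]\subset V[x_{n+1}]\subset V'$. For nonzero $g\in K[x]$, Taylor expansion gives $g(x)\in g(a_n)(1+\mathfrak m_VV[x_n])$ for large $n$. Hence $V'$ is a localization of $\bigcup V[x_n]$. It is thus a filtered colimit of smooth $V$-algebras, and smooth base change applies.
\end{proof}

\chapter{Monomial families}

We study families given locally by monomial equations. We first describe their direct images along a boundary divisor of the base. We then show that they generate all constructible objects over a suitable valued field.

\section{Digression: Toric varieties}

\begin{noname}
Let $Y$ be a regular noetherian scheme and $Z$ the split toric variety over $Y$ attached to a fan. Let $\T(Z)\subset\D(Z)$ be the thick subcategory generated by the objects $(O\to Z)_!\one(n)$, where $O$ runs through the torus orbits. By localization it is also generated by the twists of the unit objects of the orbit closures, and membership in $\T(Z)$ can be checked on each orbit.
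\end{noname}

\begin{lem}\label{lem:toric}
Let $j:Z'\to Z$ be the inclusion of an invariant open subset and let $F$ be in $\T(Z')$.
\begin{enumerate}
\item $j_*F$ lies in $\T(Z)$, and every object of $\T(Z)$ is acyclic over $Y$.
\item Let $t_1,\dots,t_r\in\OO(Y)$ cut out a regular subscheme $Y_0$ of codimension $r$. Let $s_1,\dots,s_r$ be characters which are regular on $Z$, and let $g:W\to Z$ be the subscheme defined by $t_i=s_i$ for all $i$. Then $g^*j_*F\to j_*g^*F$ is an equivalence over $Y_0$.
\item Suppose that $Z$ is affine, with closed orbit $O$ and canonical retraction $\rho:Z\to O$. Then $\rho_*G\simeq G|_O$ for $G$ in $\T(Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
A smooth subdivision of the fan gives a proper map $\pi:\widetilde Z\to Z$. Each orbit of $\widetilde Z$ maps onto an orbit $O$ of $Z$, and it is isomorphic to $O\times\Gm^d$ over $O$ because the map on cocharacter lattices is surjective. So $\pi_*\T(\widetilde Z)$ generates $\T(Z)$ as a thick subcategory. The same holds over $Z'$. By proper base change we may therefore assume in (1) and (2) that $Z$ is smooth, and then that $Z=\A^a\times\Gm^b$.

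The orbit closures $Z_I=V(z_k:k\in I)$ are now smooth over $Y$, which gives acyclicity. Let $j_k$ be the inclusion of $\{z_k\neq0\}$. By Mayer--Vietoris, $j_*j^*$ is a finite limit of composites of the functors $j_{k*}j_k^*$. Since $j^*\T(Z)$ generates $\T(Z')$, it suffices to show that $j_{k*}j_k^*$ preserves $\T(Z)$ and commutes with $g^*$ on the local scheme of each point $w\in W$ over $Y_0$.

The object $j_{k*}j_k^*\one_{Z_I}$ is zero if $k\in I$. Otherwise it is the cofiber of a map $\one_{Z_{I\cup\{k\}}}(-1)[-2]\to\one_{Z_I}$. This proves (1).

The $t_i$, together with those $z_k$ which vanish at $w$, are part of a regular system of parameters of $\OO_{Z,w}$. Each $s_i$ vanishes at $w$, so it is divisible by one of these $z_k$. Hence we may replace $t_i$ by $t_i-s_i$ in this system. Thus $\Spec\OO_{W,w}$ is regular, and it meets each $Z_I$ in a regular scheme of the expected codimension. Now (A3) gives (2).

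For (3) we check that the natural map $\rho_*G\to G|_O$ is an equivalence when $G$ is the unit of an orbit closure. A lattice point in the relative interior of the cone of $Z$ gives a homotopy $\A^1\times Z\to Z$ over $O$ from the identity to $\rho$. It preserves orbit closures, so the claim follows from homotopy invariance.
\end{proof}

\section{Direct images along a boundary divisor}

\begin{definition}\label{def:mon}
Let $Y$ be an integral scheme. Let $\tau_1,\dots,\tau_q\in\OO(Y)$ be nonzero, and let $a$ be a $q\times m$ matrix of nonnegative integers with rows $a_k$. Put
\[
H(\tau,a)=\{(y,x,u)\in Y\times\A^m\times\Gm^q:\ \tau_k(y)=u_kx^{a_k}\text{ for all }k\}.
\]
A finitely presented $Y$-scheme $W$ is \emph{monomial} if it has a finite open cover by subschemes $W'$, each with a smooth $Y$-morphism $W'\times\Gm^m\to H(\tau,a)$ for some $(\tau,a)$. We call these data \emph{charts}.

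For $J\subset\{1,\dots,m\}$ let $C_J\subset\R^q$ be the cone spanned by the columns of $a$ indexed by $J$. Fix a finite set $\Theta(a)\subset\Z^q$ such that each $C_J$ is cut out by some of the inequalities $\langle\theta,-\rangle\geq0$ with $\theta\in\Theta(a)$. A chart is \emph{balanced} if, for each $\theta\in\Theta(a)$, one of $\tau^{\theta}$ and $\tau^{-\theta}$ lies in $\OO(Y)$.
\end{definition}

Both notions are stable under dominant base change. Over a valuation ring every chart is balanced.

\begin{noname}\label{no:tame}
Let $Y$ be regular, noetherian and integral. Let $D$ be an snc divisor with an irreducible component $E$, and let $D'$ be the union of the other components. Factor the inclusion $j$ of $U=Y\setminus D$ as
\[
U\overset{j'}\longrightarrow Y\setminus D'\overset{j''}\longrightarrow Y,
\]
and write $\varepsilon:E^\circ=E\setminus D'\to E$. Let $W$ be of finite type over $Y$. We call $N$ in $\D(W_U)$ \emph{tame along $E$} if
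\begin{enumerate}
\item[(T1)] $(j''_*j'_!N)_E=0$, and
\item[(T2)] $(j_*N)_{E^\circ}$ is acyclic over $E^\circ$.
\end{enumerate}
By localization, (T1) says that $(j_*N)_E\simeq\varepsilon_*((j_*N)_{E^\circ})$. Tame objects form a thick subcategory stable under twists, proper direct images and smooth inverse images. Tameness can be tested after a conservative smooth inverse image.
\end{noname}

\begin{prop}\label{prop:tame}
Suppose that $W$ is monomial over $Y$, with balanced charts whose functions $\tau_k$ are invertible on $U$. Then the unit of $\D(W_U)$ is tame along $E$.
\end{prop}
\begin{proof}
It suffices to treat $H=H(\tau,a)$. We localize at a point of $E$. Then $D=V(t_1\cdots t_r)$ and $E=V(t_1)$, where $t_1,\dots,t_r$ are part of a regular system of parameters. We have to check (T1) over the closed point, and (T2) when $r=1$. After rescaling the $u_k$ we have $\tau_k=t^{b_k}$ for a $q\times r$ matrix $b$ with rows $b_k$.

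Let $Z$ be the affine toric variety over $Y$ attached to the lattice $\Z^{r+m}$ and the cone
\[
\sigma=\{(\alpha,\beta)\in\R_{\geq0}^r\times\R_{\geq0}^m:\ b\alpha=a\beta\}.
\]
Write $s_1,\dots,s_r,x_1,\dots,x_m$ for the coordinate characters. The dual cone is spanned by these and by the $u_k^{\pm1}$, where $u_k=s^{b_k}x^{-a_k}$. So the subscheme $H'\subset Z$ defined by $t_i=s_i$ is finite over $H$. Over $U$ both $H'$ and $H$ are the open subset of $U\times\A^m$ where all $x^{a_k}$ are invertible. We may therefore replace $H$ by $H'$. We also write $j,j',j''$ for the open immersions defined on $Z$ by the $s_i$.

Suppose that $r=1$. Then $H'_E$ is the invariant closed subscheme $V(s_1)$ of $Z_E$. By Lemma \ref{lem:toric}(1) and (2), $(j_*\one)_E$ is the restriction to $V(s_1)$ of an object of $\T(Z_E)$. Its direct image in $Z_E$ again lies in $\T(Z_E)$, so it is acyclic. This is (T2).

We turn to (T1). By Lemma \ref{lem:toric}(2) it suffices to show that $G=j''_*j'_!\one\in\T(Z)$ vanishes on each orbit $O'$ on which all $s_i$ vanish. The corresponding face $\sigma'$ of $\sigma$ contains a point $(\alpha^0,\beta^0)$ with all $\alpha^0_i>0$. Hence $\sigma'$ is defined in $\sigma$ by the vanishing of the coordinates of $\beta$ outside some set $J$. Its projection to $\R^r$ is $\{\alpha\geq0:b\alpha\in C_J\}$.

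We claim that this projection is the whole orthant. Let $\theta\in\Theta(a)$ give one of the inequalities defining $C_J$. Since the chart is balanced, the linear form $\alpha\mapsto\langle\theta,b\alpha\rangle$ does not change sign on $\R^r_{\geq0}$. It is nonnegative at the interior point $\alpha^0$, hence on all of $\R^r_{\geq0}$. This proves the claim.

It follows that $\alpha_1$ is not identically zero on the face
\[
\sigma''=\sigma'\cap\{\alpha_2=\dots=\alpha_r=0\}.
\]
So $s_1$ vanishes on the closed orbit $O''$ of $Z_{\sigma''}=Z_{\sigma'}\cap\{s_2\cdots s_r\neq0\}$. By Lemma \ref{lem:toric}(3), $G|_{O'}$ is the direct image of $j'_!\one$ along $Z_{\sigma''}\to Z_{\sigma'}\to O'$. This map factors through the retraction $\rho'':Z_{\sigma''}\to O''$. By the same lemma $\rho''_*j'_!\one\simeq(j'_!\one)|_{O''}=0$.
\end{proof}

\section{Generators over a valued field}

\begin{noname}\label{no:temkin}
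We use the following case of \cite[Theorem 1.2.9]{Tem17}. Let $Z_0\to Y_0$ be a dominant morphism of separated integral schemes of finite type over $\Z_{(p)}$. Then there are projective alterations $Y_1\to Y_0$ and $W_1\to Z_0$ of $p$-power degree with regular sources, a compatible morphism $g:W_1\to Y_1$, and an snc divisor $D_1\subset Y_1$, such that $g^{-1}(D_1)$ is the support of an snc divisor and $g$ is log smooth for these divisors. The same holds over $\Q$ with alterations of degree one.
\end{noname}

\begin{lem}\label{lem:log}
In this situation $W_1$ is monomial Zariski locally on $Y_1$.
\end{lem}
\begin{proof}
Let $\tau_k$ and $x_l$ be local equations of the components of the two divisors. On small open subsets $W'\subset W_1$ we have $\tau_k=u_kx^{a_k}$ with units $u_k$. Define
\[
\varphi:W'\times\Gm^m\to H(\tau,a),\qquad(w,\lambda)\mapsto\bigl(g(w),(\lambda_lx_l(w))_l,(\lambda^{-a_k}u_k(w))_k\bigr).
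\]
We check that $\varphi$ is formally smooth. Let $T_0\subset T$ be a square-zero thickening of affine schemes over $H(\tau,a)$, and let $(w,\lambda)$ be a lift over $T_0$. Give $T$ the fine log structure with chart $\mathbb N^m$ whose generators $e_l$ map to the coordinates of $\A^m$. It is a log scheme over $Y_1$ through $\tau_k\mapsto u_ke^{a_k}$. The rule $x_l\mapsto\lambda_l^{-1}e_l$ makes $w$ a morphism of log schemes over $Y_1$.

By log smoothness $w$ extends to a morphism $\widetilde w$ on $T$. It sends $x_l$ to $\widetilde\lambda_l^{-1}e_l$ for a unique unit $\widetilde\lambda_l$ lifting $\lambda_l$. Cancelling $e^{a_k}$ in the integral monoid of $T$ gives $\widetilde\lambda^{-a_k}u_k(\widetilde w)=u_k$. So $(\widetilde w,\widetilde\lambda)$ is the required lift.
\end{proof}

\begin{definition}\label{def:prep}
Let $V$ be a valuation ring with fraction field $K$, and let $p$ be the exponential characteristic of its residue field. We call $(V,\D)$ \emph{prepared} in either of the following cases:
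\begin{enumerate}
\item $p=1$.
\item $p>1$, $V$ is henselian, and there is a prime $\ell\neq p$ such that $\D$ is $\ell$-local and every finite extension of $K$ has $\ell$-power degree.
\end{enumerate}
\end{definition}

By Hensel's lemma, $-1$ is a sum of squares in any henselian local ring of positive residue characteristic. So in case (2), Lemma \ref{lem:fields}(4) applies to all fields containing $K$.

\begin{prop}\label{prop:gen}
Let $(V,\D)$ be prepared and let $X$ be an affine $V$-scheme of finite presentation. Then $\D^{\cons}(X_K)$ is generated as a thick subcategory by the objects $h_{K*}\one(n)$, where $h:W\to X$ is proper and $W$ is monomial over $V$.
\end{prop}
\begin{proof}
Let $\mathcal C$ be this thick subcategory. By \cite[2.2.23]{Ayo07} it suffices to show that $\mathcal C$ contains the direct image of $\one_Z$ for every projective $X_K$-scheme $Z$. We use induction on $\dim Z$. By localization we may assume that $Z$ is integral.

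Let $\overline Z$ be the closure of $Z$ in a projective space over $X$. It is flat and of finite type over $V$, hence finitely presented \cite[I, 3.4.7]{RG}. So it comes from a separated scheme $Z_0$ of finite type over $Y_0=\Spec A_0$, where $A_0\subset V$ is finitely generated over $\Z_{(p)}$, or over $\Q$ if $p=1$. We replace $Z_0$ by the closure of its generic fiber. This makes it integral and does not change its pullback to $V$.

Apply \ref{no:temkin}. The finite $K$-scheme $Y_1\times_{Y_0}\Spec K$ has $p$-power degree, so it has a rational point by Definition \ref{def:prep}. By properness this point extends to a dominant map $\Spec V\to Y_1$. Put $W=W_1\times_{Y_1}\Spec V$. It is projective over $\overline Z$, and monomial by Lemma \ref{lem:log}. The map $\pi:W_K\to Z$ is generically finite of $p$-power degree, and each component of $W_K$ dominates $Z$.

The generic fiber of $\pi$ has a point of degree one if $p=1$, and of degree prime to $\ell$ otherwise. By Lemma \ref{lem:fields}(4) and continuity, $\one$ is a retract of $\pi_*\one$ on some dense open $u:Z^\circ\to Z$. Let $B$ be its complement. Then $u_!\one$ is a retract of the fiber of $\pi_*\one_{W_K}\to\pi_*\one_{\pi^{-1}(B)}$. Both $B$ and $\pi^{-1}(B)$ have smaller dimension than $Z$. By induction the direct image of $u_!\one$ lies in $\mathcal C$, and then so does that of $\one_Z$.
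\end{proof}

\chapter{Detecting universal local acyclicity with traits}

We combine the first two chapters to prove the purity criterion. For \'etale motives we then translate purity into the vanishing of vanishing cycles and reduce the set of traits that have to be tested. Throughout, $S$ is noetherian, $f:X\to S$ is of finite type and $M$ is constructible.

\section{The purity criterion}

\begin{noname}\label{no:gabber}
Let $Y$ be an integral quasi-excellent scheme and $Z\subset Y$ a proper closed subset. Let $\ell$ be a prime invertible on $Y$. Gabber's theorem \cite[IX, 1.1]{ILO} gives finitely many dominant, generically finite morphisms of finite type $Y_\nu\to Y$ which cover $Y$ for the topology of $\ell'$-alterations, such that $Y_\nu$ is regular and integral and the preimage of $Z$ is the support of an snc divisor. Such a cover is refined by a Nisnevich cover of an alteration of degree prime to $\ell$ \cite[II, 3.2.1]{ILO}. If $Y$ is a $\Q$-scheme, a single proper birational morphism suffices \cite{Tem08}.

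Consequently, if $V$ is as in Definition \ref{def:prep}, every dominant map $\Spec V\to Y$ lifts to some $Y_\nu$. Here we use resolution in case (1), assuming that $Y$ is a $\Q$-scheme, and Gabber's theorem in case (2).
\end{noname}

\begin{prop}\label{prop:key}
Let $S$ be quasi-excellent and $K$ a finitely generated field over $S$. Suppose that $M$ is pure along every DVR essentially of finite type over $S$ whose fraction field is a finite extension of $K$. Then $K$ is good.
\end{prop}
\begin{proof}
Let $V_0\neq K$ be a valuation ring of $K$ over $S$. We may assume that $X$ is affine and that $S$ is local and its closed point is the center of $V_0$.

\emph{Step 1: reduction to a prepared valuation ring.} In residue characteristic zero put $V=V_0$. In residue characteristic $p>0$, by (A2) it suffices to show that $Q_{V_0}(\one)$ vanishes after localization at each prime $\ell\neq p$. We replace $\D$ by its $\ell$-localization. This is again admissible, and localization commutes with direct and inverse images.

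Let $K^h$ be the fraction field of the henselization $V^h$ of $V_0$. Let $L$ be the perfection of the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $K^h$, and let $V$ be its valuation ring. Then $(V,\D)$ is prepared. The morphism $\pi:\Spec V\to\Spec V^h$ is integral, so
\[
Q_{V_0}(\one)\simeq Q_{V^h}(\one)\quad\text{and}\quad Q_{V^h}(\pi_*\one_L)\simeq\pi_*Q_V(\one).
\]
By Lemma \ref{lem:fields}(4), $\one\to\pi_*\one_L$ is a filtered colimit of maps with retractions. Hence $Q_{V^h}(\one)\to Q_{V^h}(\pi_*\one_L)$ is injective on homotopy classes of maps from compact objects. It therefore suffices to prove $Q_V(\one)=0$. In both cases we write $L$ for the fraction field of $V$.

\emph{Step 2: approximation.} Consider pairs $(A,U)$ as follows. The ring $A\subset V$ is regular, local, dominated by $V$ and essentially of finite type over $S$, with fraction field finite over $K$. The open set $U\subset\Spec A$ is the complement of a nonempty snc divisor.

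Apply \ref{no:gabber} to finitely generated $S$-subalgebras of $V$ and the zero loci of nonzero elements of $\mathfrak m_V$, and localize at the center of $V$. This shows that the pairs form a directed system with $\colim A=V$ and $\colim\OO(U)=L$.

Let $y$ be the closed point of $\Spec A$, and let $C(A,U)$ be the restriction to $X_y$ of the cofiber of $\kappa(U\to\Spec A,\one)$. By continuity $Q_V(\one)$ is the colimit of the pullbacks of the $C(A,U)$. We will show that $C(A,U)=0$ for all large pairs.

By Proposition \ref{prop:gen}, $M_L$ lies in the thick subcategory generated by finitely many $h_{L*}\one(n)$, with $h:W\to X_V$ proper and $W$ monomial over $V$. All their charts are balanced. By continuity the following hold for every large pair:
\begin{itemize}
\item the maps $h$ and their charts are defined over $A$;
\item these charts are balanced over $A$, and their $\tau_k$ are invertible on $U$;
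\item $M_U$ lies in the thick subcategory generated by the $h_{U*}\one(n)$.
\end{itemize}

\emph{Step 3: blowing up the closed point.} Fix such a pair. Let $b:Y\to\Spec A$ be the blow-up of $y$, and $E$ its exceptional divisor. The complement of $j:U\to Y$ is an snc divisor with $E$ as a component. We use the notation of \ref{no:tame}. By Proposition \ref{prop:tame}, $M_U$ is tame along $E$. So is $\one_U$, by the case $q=m=0$.

Let $C'$ be the cofiber of
\[
\kappa(j,\one)_E:\ M_E\otimes(j_*\one)_E\longrightarrow(j_*M_U)_E.
\]
By proper base change $C(A,U)\simeq b_*C'$. By tameness the target is $\varepsilon_*$ of an object which is acyclic over $E^\circ$.

The same holds for the source. Indeed $(j_*\one)_E\simeq\varepsilon_*G$, where $G$ is locally an extension of shifted twists of $\one$ by (A3). The object $M_E$ is a base change of $M_y$, so it is acyclic over $E$ by Lemma \ref{lem:fields}(1). Thus $M_E\otimes\varepsilon_*G\simeq\varepsilon_*(M_{E^\circ}\otimes G)$, and $M_{E^\circ}\otimes G$ is acyclic over $E^\circ$.

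It follows that $C'\simeq\varepsilon_*(C'_{E^\circ})$, with $C'_{E^\circ}$ acyclic over $E^\circ$. Let $R$ be the local ring of $Y$ at the generic point of $E$. The generic fiber of $C'_{E^\circ}$ is $Q_R(\one)$, which is zero by hypothesis. Lemma \ref{lem:generic} gives $C'_{E^\circ}=0$. Hence $C'=0$ and $C(A,U)=0$.
\end{proof}

\begin{thm}\label{thm:B}
The following are equivalent:
\begin{enumerate}
\item $M$ is ULA over $S$.
\item $M$ is pure along every DVR over $S$.
\item $M$ is pure along every complete DVR over $S$.
\end{enumerate}
If $S$ is quasi-excellent, they are also equivalent to:
\begin{enumerate}
\item[(4)] $M$ is pure along every DVR essentially of finite type over $S$.
\end{enumerate}
\end{thm}
\begin{proof}
Since being ULA is stable under base change, (1) implies (2). Clearly (2) implies (4). Conditions (2) and (3) are equivalent by Lemma \ref{lem:complete}. For quasi-excellent $S$, (4) implies (1) by Propositions \ref{prop:key} and \ref{prop:val}.

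Now assume (2) for a general $S$. The completed local rings $\widehat\OO_{S,s}$ are excellent, so $M$ is ULA over each of them. Let $V$ be a rank one valuation ring over $S$ with center $s$. Then $\widehat V$ is an $\widehat\OO_{S,s}$-algebra, so $M_{\widehat V}$ is ULA. As $\gamma_{\widehat V}$ is an open immersion, the functor $Q_{\widehat V}$ is zero. By Lemma \ref{lem:complete} so is $Q_V$. By Lemma \ref{lem:compose} and induction on the rank, $Q_V=0$ for every valuation ring $V$ over $S$. Proposition \ref{prop:val} gives (1).
\end{proof}

\begin{cor}
An object of $\D^{\cons}(S)$ is dualizable if and only if its pullback to every trait is dualizable.
\end{cor}
\begin{proof}
Take $X=S$. A dualizable object on a trait is ULA, hence pure.
\end{proof}

\section{The nearby cycles criterion}

In this section $\Lambda$ is any ring, $M$ lies in $\DA^{\cons}(X,\Lambda)$, and we apply the preceding results to the category $\D_\Lambda$ of Example \ref{ex:etale}.

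\begin{noname}\label{no:Psi}
Let $R$ be a strictly henselian DVR with fraction field $K$, uniformizer $\pi$ and residual exponential characteristic $p$. The functor $\Psi$ of \cite[1.4.11]{Pre} is a colimit of functors $i^*j_*\theta_*\theta^*$, where $\theta$ runs through the morphisms
\[
\Spec L(\pi^{1/n})\times\Gm^d\longrightarrow\Spec K.
\]
Here $n$ is prime to $p$, and $L$ runs through the finite subextensions of the fixed field of a complement to the wild inertia group. The fields $L(\pi^{1/n})$ exhaust a separable closure of $K$. In the index $[d]\in\Delta$ the diagram is the cobar construction of the points $\pi^{1/n}$ and $1$ of $\Gm$. The transition maps in $n$ are given by power maps.

Since $\theta_*\theta^*N\simeq N\otimes\theta_*\one$, we obtain
\[
\Psi(N)\simeq\chi_R(N\otimes\LL),\qquad\LL=\colim\theta_*\one\simeq\mathcal K\otimes_{\mathcal B}\one.
\]
In this formula $\mathcal K$ is the direct image of $\one$ from the separable closure. The algebra $\mathcal B$ is the colimit of $(\Gm\to\Spec K)_*\one$ along the power maps, and its augmentation is given by the unit section. The lax monoidal structure of $\Psi$ comes from the algebra structure of $\LL$.

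Completion does not change the Galois group of $K$, so $\LL$ pulls back to the corresponding algebra for $\widehat R$. By Lemma \ref{lem:complete}, the map $\alpha$ is the same for $R$ and $\widehat R$.

If $R$ is excellent, Ayoub proved that
\begin{equation}\label{eq:ayoub}
\one\simeq\Psi(\one)\quad\text{and}\quad\Psi(N)\boxtimes\Psi(N')\simeq\Psi(N\boxtimes N')
\end{equation}
for motives $N,N'$ on the generic fibers of $R$-schemes of finite type; see \cite[10.18, 10.19]{Ayo14} and \cite[1.5.12]{Pre}. These references assume that $p$ is invertible in $\Lambda$. This is no restriction, because $\chi_R(N)\simeq\chi_R(N[1/p])$ by (A2).
\end{noname}

The next proposition is the theorem of Preis for arbitrary $\Lambda$. We derive it from \eqref{eq:ayoub}.

\begin{prop}\label{prop:trait}
Let $S$ be an excellent strictly henselian trait. Then $M$ is ULA if and only if $\alpha_M$ is an equivalence.
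\end{prop}
\begin{proof}
As $\Psi(\one)\simeq\one$, the map $\alpha_M$ is identified with $i^*\kappa(j,\LL)$. It is therefore an equivalence if $M$ is ULA.

Conversely assume that $\alpha_M$ is an equivalence. Let $\mathcal J$ be the class of $F$ in $\DA(K,\Lambda)$ such that $i^*\kappa(Y_K\to Y,N\otimes F)$ is an equivalence for all $Y$ of finite type over $S$ and all $N$. This is a localizing tensor ideal, and it contains the cofiber $\one/p$ by (A2). It contains $\LL$, because $i^*\kappa(Y_K\to Y,N\otimes\LL)$ is the composite of the equivalences
\[
i^*M\boxtimes\Psi(N)\longrightarrow\Psi(j^*M)\boxtimes\Psi(N)\longrightarrow\Psi(j^*M\boxtimes N).
\]

We claim that $\one\in\mathcal J$. It suffices to show that $\mathcal J$ contains $\one\otimes\Q$ and $\one/\ell$ for all primes $\ell\neq p$. We have $(\Gm\to\Spec K)_*\one=\one\oplus I$ with $I=\one(-1)[-1]$, and the $n$-th power map acts on $I$ by $n$.

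Rationally, $\operatorname{Sym}^2I=0$, so $\mathcal B_\Q$ is the free commutative algebra on $I_\Q$. Its augmentation ideal is $I_\Q$, on which $\mathcal B_\Q$ acts through the augmentation. Tensoring $I_\Q\to\mathcal B_\Q\to\one_\Q$ with $\mathcal K$ over $\mathcal B$ gives a fiber sequence
\[
\LL_\Q(-1)[-1]\longrightarrow\mathcal K_\Q\longrightarrow\LL_\Q.
\]
So $\mathcal J$ contains $\mathcal K_\Q$. By averaging over the Galois group, $\one_\Q$ is a retract of $\mathcal K_\Q$.

Modulo $\ell$ we have $\mathcal B/\ell\simeq\one/\ell$, so $\mathcal K/\ell\simeq\LL/\ell$ lies in $\mathcal J$. This is the motive attached to the module $C(G,\F_\ell)$ of continuous functions on the Galois group $G$. Let $P$ be the wild inertia group. Averaging over $P$ shows that $C=C(G/P,\F_\ell)$ is a retract of this module. A topological generator $\sigma$ of $G/P$ gives an exact sequence
\[
0\longrightarrow\F_\ell\longrightarrow C\overset{\sigma-1}\longrightarrow C\longrightarrow0.
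\]
Hence $\one/\ell\in\mathcal J$, which proves the claim.

Thus all maps $\kappa(Y_K\to Y,N)$ are equivalences. A map from the spectrum of a field to $Y$ factors through the generic or the special fiber. By \eqref{eq:comp} and Lemma \ref{lem:fields}(1), the hypothesis of Lemma \ref{lem:points} holds. So $M$ is ULA.
\end{proof}

\begin{thm}\label{thm:A}
Conditions (1), (2) and (3) of Theorem A are equivalent. If $S$ is quasi-excellent, it suffices in (3) to use the one-dimensional local rings of normal modifications of the irreducible components of $S$.
\end{thm}
\begin{proof}
The map $\alpha$ does not change under completion, so (1) implies (2) by Proposition \ref{prop:trait}. Clearly (2) implies (3). Assume (3), in its restricted form if $S$ is quasi-excellent. By Proposition \ref{prop:trait}, $M$ is ULA over the completion of $O^{\mathrm{sh}}$ for each ring $O$ in question.

Let $S_1=S$ if $S$ is quasi-excellent. Otherwise let $S_1$ be the spectrum of a completed local ring of $S$. Let $S'$ be a strict localization of $S_1$. It is excellent and flat over $S$. Call a valuation ring or a field over $S'$ \emph{dominant} if its generic point maps to a generic point of $S'$.

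\emph{Step 1: $M$ is pure along each dominant DVR $R$ essentially of finite type over $S'$.} The generic point of $\Spec R$ maps to a generic point $\xi$ of $S$. The ring $O=R\cap k(\xi)$ is a field or a DVR over $S$. If it is a field, then $M_R$ is ULA by Lemma \ref{lem:fields}(1).

Otherwise $O$ is one of the rings in (3). We check this for the restricted form. The ring $R$ is ind-\'etale over a DVR $R_1$ which is a local ring of an integral scheme $Y$ of finite type over $\overline{\{\xi\}}$. By flattening \cite[I, 5.2.2]{RG}, there is a normal modification $\Sigma$ of $\overline{\{\xi\}}$ over which the strict transform of $Y$ is flat. Now $R_1$ is still a local ring of the strict transform. So it dominates a local ring of $\Sigma$ of dimension at most one, and that ring is $O$.

The completion $R'$ of $R^{\mathrm{sh}}$ is an algebra over the completion of $O^{\mathrm{sh}}$, so $Q_{R'}(\one)=0$. By Lemma \ref{lem:complete}, $Q_R(\one)$ vanishes over the separable closure of the residue field of $R$. Since $R$ is excellent, $Q_R(\one)$ is constructible. So it vanishes by continuity and \'etale descent.

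\emph{Step 2: $M$ is ULA over $S'$.} We verify the hypothesis of Proposition \ref{prop:val}. By Step 1 and Proposition \ref{prop:key}, all dominant finitely generated fields are good. By Lemma \ref{lem:fields}(2) it remains to consider a finitely generated field $K$ over a non-generic point $s\in S'$.

Blowing up $s$ in a component of $\Spec\OO_{S',s}$ and normalizing gives a dominant DVR $R_0$, essentially of finite type and with center $s$. Let $k_0$ be its residue field. We claim that every finitely generated extension $L/k_0$ is good. By adjoining variables and lifting minimal polynomials, we find a DVR $R$ with residue field $L$ which dominates $R_0$ and is essentially of finite type over it. Let $\overline V$ be a valuation ring of $L$ over $S'$, and let $V\subset R$ be its preimage. Then $V$ is a valuation ring over $S'$, with $V_{\mathfrak p}=R$ and $V/\mathfrak p=\overline V$ for $\mathfrak p=\mathfrak m_R$. Its fraction field is dominant, so $Q_V(\one)$ and $Q_R(\one)$ vanish. Lemma \ref{lem:compose} gives $Q_{\overline V}(\chi_R\one)=0$. Hence $Q_{\overline V}(\one)=0$ by \eqref{eq:chi}, as claimed.

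Let $K'$ be a compositum of $K$ and $k_0$ over $k(s)$. All its finitely generated extensions are good. By Lemma \ref{lem:fields}(2) it now suffices to show that the image of $\gamma_{K'*}$ generates $\D_\Lambda(K)=\DA(K,\Lambda)$. We may check this for the steps of a tower.
\begin{itemize}
\item For a purely inseparable extension use Lemma \ref{lem:fields}(3).
\item For a finite separable extension $\gamma_*=\gamma_\#$, and \'etale descent writes every object as a colimit of objects in its image.
\item For $K(t)/K$, specialization at $t=0$ and \eqref{eq:chi} give a retraction of $\one\to\gamma_*\one$. As $\DA(K,\Lambda)$ is generated by dualizable objects, each $N$ is a retract of $N\otimes\gamma_*\one\simeq\gamma_*\gamma^*N$.
\end{itemize}

\emph{Step 3: conclusion.} By Step 2 and \cite[3.2.19]{Pre}, $M$ is ULA over an \'etale neighborhood of each point of $S_1$. By \cite[3.2.7]{Pre} and \'etale descent it is ULA over $S_1$. This settles the quasi-excellent case. In general, every complete DVR over $S$ is an algebra over a completed local ring of $S$, so $M$ is pure along it. By Theorem \ref{thm:B}, $M$ is ULA in $\D_\Lambda$, hence in $\DA(-,\Lambda)$.
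\end{proof}

\section{Application: Testing on curves}

\begin{cor}\label{cor:curves}
Let $k$ be an algebraically closed field of infinite transcendence degree over its prime field. Let $f:X\to S$ be a morphism of $k$-schemes of finite type and $M$ in $\DA^{\cons}(X,\Lambda)$. Then $M$ is ULA over $S$ if and only if $M_C$ is ULA over $C$ for every $k$-morphism $C\to S$ from a smooth curve.
\end{cor}
\begin{proof}
We prove sufficiency. By continuity the data come from $X_0\to S_0$ and $M_0$ over an algebraically closed subfield $k_0$ of finite transcendence degree. By Theorem \ref{thm:A} it suffices to show that $M_0$ is ULA over each one-dimensional local ring $O$ of a normal $k_0$-variety over $S_0$.

Lift a separating transcendence basis of the residue field to $O$. It generates a field $F\subset O$ over $k_0$, and $O$ is a local ring of a smooth $F$-curve $C_0$ mapping to $S_0$. Embed $F$ into $k$ over $k_0$. By hypothesis $M_0$ is ULA over $C_0\otimes_Fk$.

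The extension $k/F$ is a purely inseparable extension followed by an ind-smooth one. So pullback along it commutes with the six functors on constructible motives. It is conservative on them, by continuity and \'etale descent. By \cite[3.2.7]{Pre}, $M_0$ is ULA over $C_0$.
\end{proof}

\section{On the hypotheses}

\begin{example}\label{ex:Nis}
Proposition \ref{prop:trait} fails in the Nisnevich topology. Let $\D$ be modules over motivic cohomology with $\F_2$-coefficients, and let $X=S=\Spec\mathbb C[[t]]$. Let $\gamma$ be given by the extension $\mathbb C((\sqrt t))/\mathbb C((t))$. The composite of unit and trace
\[
\one\longrightarrow\gamma_*\one\longrightarrow\one
\]
is $2=0$. Let $N$ be the total cofiber, a Koszul object in the sense of Balmer--Gallauer \cite{BG}. It vanishes over $\mathbb C((\sqrt t))$, so $\Psi(N)=0$. Thus $\alpha_M$ is an equivalence for $M=j_!N$.

On the other hand, $\chi(\one)$ and $\chi(\gamma_*\one)$ are both $\one\oplus\one(-1)[-1]$. So $\chi(N)$ has class $[\one]-[\one(-1)]$ in the Grothendieck group of Tate motives over $\mathbb C$, which is free on the $[\one(n)]$. Hence $\chi(N)\neq0$. As $i^*M=0$, the motive $M$ is not pure along $S$ and is not ULA.
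\end{example}

\begin{remark}\label{rem:limits}
\begin{enumerate}
\item The modifications in Theorem A are needed. A skyscraper motive at the origin of $X=S=\A^2$ vanishes on all one-dimensional local rings of $S$, but it is not dualizable.
\item Let $k$ be a perfect field of characteristic $p>0$. Then $\SH$ over $k$ satisfies all axioms except (A2), and every object of $\SH(k)$ is pure along every trait over $k$ by \cite[Theorem C.1]{DFJK}. So Theorem B without (A2) would imply that every compact object of $\SH(k)$ is dualizable. As far as we know this is open.
\end{enumerate}
\end{remark}

\end{document}
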